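\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sTV}{\mathsf{TV}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}_{\eta}}
\newcommand{\OT}{\Omega_{T}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nr}[1]{\|#1\|_{\rho}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Conservation laws with nonlocal velocity -- a short proof of the singular limit}
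\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedrich, G\"ottlich, Keimer and Pflug proved that conservation laws in which the velocity is averaged with an exponential weight approximate the local entropy solution as the nonlocal reach $\eta$ tends to zero. We give a short direct proof. The nonlocal solutions satisfy Kru\v{z}kov's inequalities exactly, with the velocity in the entropy flux replaced by its average. A single entropy balance shows that the two velocities differ by $O(\sqrt\eta)$, and doubling the variables finishes the argument. No total variation estimate on the nonlocal problem and no compactness argument is needed. The three structural conditions of the original theorem can be dropped, the convergence is always strong, and it has order at least $\eta^{1/4}$. Convergence extends to all bounded, monotonically decreasing weights whose derivative is negative on a set of positive measure.
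\end{abstract}

\section{Introduction}\label{sec:intro}
Nonlocal conservation laws arise in traffic flow \cite{BG,FKG}, sedimentation \cite{BBKT} and many other applications. A basic question about them is whether the entropy solution of the local equation is recovered when the nonlocal weight $\gamma$ concentrates at a point. There are two common ways to place the average:
\[
\underset{\textbf{nonlocal in solution}}{\partial_t q+\partial_x\big(V(\gamma\ast q)q\big)=0}
\qquad\quad
\underset{\textbf{local}}{\partial_t q+\partial_x\big(V(q)q\big)=0}
\qquad\quad
\underset{\textbf{nonlocal in velocity}}{\partial_t q+\partial_x\big((\gamma\ast V(q))q\big)=0.}
\]
For the equation on the left, the limit has been established through total variation bounds on the nonlocal term \cite{CCDKP,CCMS}, through compensated compactness \cite{CDH} and, in the weak-star sense, through Hamilton--Jacobi equations \cite{KP}. These results apply to the equation on the right when $V$ is affine.

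For the equation on the right with nonlinear $V$ and exponential weight, convergence is the main theorem of Friedrich, G\"ottlich, Keimer and Pflug \cite[Theorem~4.7]{FGKP}. Their proof smooths the solution, derives an evolution equation for the nonlocal velocity, bounds its total variation, and identifies the limit with the single-entropy uniqueness theorem of \cite{DOW}. It needs three structural conditions on $V$, recalled in Remark~\ref{rem:original}. Ben-Porat \cite{BenPorat} has since treated a more general model and bounded data by an Ole\u{\i}nik-type estimate, under conditions which force $V'<0$ and a strictly concave flux. Total variation bounds for a related system are obtained in \cite{ACCGK}.

Here we compare the nonlocal solution with the entropy solution directly. If $\cW$ denotes the nonlocal velocity, then for every constant $k\ge0$
\[
\partial_t|q-k|+\partial_x\big(|q-k|\,\cW-k\,|\cW-V(k)|\big)\le0 .
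\]
With $V(q)$ in place of $\cW$, this is precisely Kru\v{z}kov's inequality for the local equation. It therefore suffices to show that $\cW-V(q)$ is small, and this follows from the identity that gives the inequality. The outcome is Theorem~\ref{theo:main}, which contains \cite[Theorem~4.7]{FGKP}. Beyond real analysis, its proof uses only Kru\v{z}kov's theorem on the local equation.

Several ingredients have precedents. The entropy in Proposition~\ref{prop:dissipation} is the one chosen in \cite{FGKP}, where its dissipation is discarded. Replacing total variation bounds by $\sL^2$ bounds on the dissipation is the idea of Coclite, De Nitti and Huang \cite{CDH}, who use it for compensated compactness in the equation on the left. For that equation, they and earlier Bressan and Shen \cite{BS} split the entropy production into a divergence and a signed term; Proposition~\ref{prop:kruzkov} is the analogue for Kru\v{z}kov's entropies and nonlocal velocity. Lemma~\ref{lem:comparison} is a version of Kuznetsov's lemma \cite{Kuznetsov,BP}, which was applied to nonlocal limits in \cite{CCMS} and, for a Lagrangian model, in \cite{CKR}. The contribution of this note is the observation that the inequality above and the dissipation bound together already imply convergence, so that the compactness step can be omitted.

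\subsection{Outline}
Section~\ref{sec:basics} sets up the nonlocal problem and derives the entropy inequalities and the maximum principle. Section~\ref{sec:local} recalls the local theory and proves the comparison lemma. Section~\ref{sec:exponential} contains the dissipation estimate and completes the proof of the main theorem. Section~\ref{sec:general} is an extension to other weights, and Section~\ref{sec:conclusions} lists open problems.

\section{Basic results on the nonlocal equation}\label{sec:basics}
We first fix the data and the notion of solution. Until Section~\ref{sec:general}, the weight is exponential.

\begin{assumption}[Input data]\label{ass:data}
We are given
\begin{itemize}
\item an initial datum $q_0\in\sL^\infty(\R;\R_{\ge0})$ with finite total variation $|q_0|_{\sTV}$,
\item a velocity $V\in\sC^1(\R)$ with $V'\le0$,
\item a nonlocal reach $\eta\in(0,\frac12]$ and a time horizon $T>0$.
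\end{itemize}
We write $\OT\coloneqq(0,T)\times\R$, $m\coloneqq\essinf q_0$ and $M\coloneqq\|q_0\|_{\sL^\infty(\R)}$.
\end{assumption}

\begin{definition}[Nonlocal dynamics and weak solutions]\label{defi:weak}
For bounded $g$ let
\[
\cA g(x)\coloneqq\tfrac1\eta\int_x^\infty\e^{\frac{x-y}{\eta}}g(y)\dd y=\int_0^\infty\e^{-z}g(x+\eta z)\dd z .
\]
A \textbf{weak solution} is a function $q=q_\eta\in\sC([0,T];\sL^1_\loc(\R))\cap\sL^\infty(\OT)$ with $q(0,\cdot)=q_0$ and
\begin{equation}\label{eq:nonlocal}
\partial_tq+\partial_x(q\cW)=0,\qquad \cW=\cW_\eta\coloneqq\cA V(q),
\end{equation}
in the sense of distributions on $\OT$. We call $\cW$ the \textbf{nonlocal velocity}.
\end{definition}

The solutions considered in \cite{FGKP}, where $V\in\sC^2(\R)$, are of this kind. Our statements hold for every weak solution, so the well-posedness theory plays no role in the proofs. The function $\cW$ is bounded, continuous, and Lipschitz in $x$ uniformly in $t$, with
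\begin{equation}\label{eq:Wx}
\eta\,\partial_x\cW=\cW-V(q)\quad\text{a.e. in }\OT.
\end{equation}

To localize in space we use $\rho(x)\coloneqq\e^{-|x|}$ and $\nr{g}\coloneqq\int_\R\rho|g|\dd x$. Since $\rho(x-h)\le\e^{|h|}\rho(x)$ and $\eta\le\frac12$, we have
\begin{equation}\label{eq:A}
\nr{\cA g}\le2\nr{g}.
\end{equation}
Since $|\rho'|=\rho$, testing with $\rho$ gives, for bounded $a,b,c$ with $a\in\sC([0,T];\sL^1_\loc(\R))$,
\begin{equation}\label{eq:test}
\partial_ta+\partial_xb\le c\quad\Longrightarrow\quad
\int_\R\rho\,a(\tau)\dd x\le\int_\R\rho\,a(0)\dd x+\int_0^\tau\!\!\int_\R\rho\,(|b|+c)\dd x\dd t\quad\forall\tau\in[0,T].
\end{equation}

All estimates will come from the next identity. It is the renormalization property \cite{DL} in the elementary case of a Lipschitz velocity. We write $a^\pm\coloneqq\max\{\pm a,0\}$.

\begin{lemma}[Dynamics of the truncations]\label{lem:truncation}
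Every weak solution satisfies, for all $k\in\R$,
\begin{equation}\label{eq:truncation}
\partial_t(q-k)^\pm+\partial_x\big((q-k)^\pm\cW\big)=\mp k\,\chi_{\{\pm(q-k)>0\}}\,\partial_x\cW .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be the flow of $\cW$, i.e., $\partial_t\xi=\cW(t,\xi)$ and $\xi(0,y)=y$. The map $\Xi(t,y)\coloneqq(t,\xi(t,y))$ is a bi-Lipschitz bijection of $\OT$ with Jacobian $J=\partial_y\xi>0$. For Lipschitz test functions $\phi$ we have $\partial_t(\phi\circ\Xi)=(\partial_t\phi+\cW\partial_x\phi)\circ\Xi$ a.e. Changing variables in the weak formulation therefore shows that, for bounded $p$ and $g$,
\[
\partial_tp+\partial_x(p\cW)=g\quad\Longleftrightarrow\quad\partial_t\big(J\,p\circ\Xi\big)=J\,g\circ\Xi .
\]
By \eqref{eq:nonlocal}, this holds for $p=\pm(q-k)$ and $g=\mp k\,\partial_x\cW$. Hence $J\,p\circ\Xi$ is Lipschitz in $t$ for a.e.\ $y$, and its positive part $J\,p^+\circ\Xi$ has the time derivative $J\,(\chi_{\{p>0\}}g)\circ\Xi$. Reading the equivalence from right to left gives \eqref{eq:truncation}.
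\end{proof}

\begin{proposition}[Nonlocal Kru\v{z}kov inequalities]\label{prop:kruzkov}
Every weak solution satisfies, for all $k\ge0$,
\begin{equation}\label{eq:kruzkov}
\partial_t(q-k)^\pm+\partial_x\Big((q-k)^\pm\cW-k\big(V(k)-\cW\big)^\pm\Big)\le0 .
\end{equation}
\end{proposition}

\begin{proof}
For the upper sign, Lemma~\ref{lem:truncation} and the chain rule show that the left-hand side equals
\[
k\big(\chi_{\{\cW<V(k)\}}-\chi_{\{q>k\}}\big)\,\partial_x\cW .
\]
Where the bracket is $1$, we have $\cW<V(k)\le V(q)$, so $\partial_x\cW<0$ by \eqref{eq:Wx}. Where it is $-1$, we have $\cW\ge V(k)\ge V(q)$, so $\partial_x\cW\ge0$. For the lower sign we get $k(\chi_{\{q<k\}}-\chi_{\{\cW>V(k)\}})\partial_x\cW$, which is nonpositive for the same reason.
\end{proof}

The maximum principle is known \cite[Theorem~2.6]{FGKP}, but it also follows at once.

\begin{corollary}[Maximum principle]\label{cor:max}
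Every weak solution satisfies $m\le q\le M$.
\end{corollary}

\begin{proof}
In \eqref{eq:kruzkov} take the upper sign and $k=M$, or the lower sign and $k=m$. Then $p\coloneqq(q-k)^\pm$ vanishes at $t=0$. As $q$ is bounded and $V$ is nonincreasing and locally Lipschitz,
\[
(V(k)-\cW)^\pm\le\cA\big[(V(k)-V(q))^\pm\big]\le C\,\cA p .
\]
Thus \eqref{eq:A} and \eqref{eq:test} give $\nr{p(\tau)}\le C'\int_0^\tau\nr{p(t)}\dd t$, and $p=0$ by Gr\"onwall's lemma.
\end{proof}

\section{Results on the local conservation law}\label{sec:local}
We turn to the limit equation $\partial_tq+\partial_xf(q)=0$ with $f(s)\coloneqq sV(s)$. Because $V$ is nonincreasing, Kru\v{z}kov's entropy flux can be written as
\begin{equation}\label{eq:F}
F(s,k)\coloneqq\sgn(s-k)\big(f(s)-f(k)\big)=|s-k|\,V(s)-k\,|V(s)-V(k)| .
\end{equation}
It is symmetric, and $|F(s,k)|\le L|s-k|$ on $[m,M]^2$ with $L\coloneqq\max_{[m,M]}|f'|$.

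\begin{theorem}[Entropy solution; \cite{Kruzkov}, {\cite[Section~6.2]{Dafermos}}]\label{theo:local}
There is exactly one $q^*\in\sC([0,T];\sL^1_\loc(\R))\cap\sL^\infty(\OT)$ with $q^*(0,\cdot)=q_0$ and
\begin{equation}\label{eq:entropy}
\partial_t|q^*-k|+\partial_xF(q^*,k)\le0\qquad\forall k\in\R .
\end{equation}
It satisfies $m\le q^*\le M$ and
\begin{equation}\label{eq:shift}
\int_\R|q^*(t,x+h)-q^*(t,x)|\dd x\le|h|\,|q_0|_{\sTV}\qquad\forall t\in[0,T],\ h\in\R .
\end{equation}
\end{theorem}

As is classical, \eqref{eq:entropy} is equivalent to the formulation with all convex entropies used in \cite{FGKP}. The following lemma says that a small error in the entropy flux leads to a small error in the solution. We include its standard proof.

\begin{lemma}[Comparison with the entropy solution]\label{lem:comparison}
Let $q\in\sC([0,T];\sL^1_\loc(\R))$ satisfy $m\le q\le M$, $q(0,\cdot)=q_0$ and
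\begin{equation}\label{eq:approx}
\partial_t|q-k|+\partial_x\big(F(q,k)+R(t,x,k)\big)\le0\qquad\forall k\in[m,M],
\end{equation}
where $R$ is measurable, uniformly Lipschitz in $k$, and $|R(t,x,k)|\le r(t,x)$ with $r\in\sL^\infty(\OT)$. Then, for all $\tau\in[0,T]$ and $\delta\in(0,1]$,
\[
\nr{q(\tau)-q^*(\tau)}\le2\e^{LT}\Big(\delta\,|q_0|_{\sTV}+\tfrac1\delta\int_0^T\nr{r(t)}\dd t\Big).
\]
\end{lemma}

\begin{proof}
Let $0\le\phi\in\sC^\infty_{\mathrm c}((0,T)\times\R^2)$ and let $\theta_\varepsilon$ be a mollifier. Use $\phi(t,x,y)\theta_\varepsilon(t-t')$ as a test function in \eqref{eq:approx}, in the variables $(t,x)$ with $k=q^*(t',y)$, and in \eqref{eq:entropy}, in the variables $(t',y)$ with $k=q(t,x)$. Integrate over the remaining variables and add. The terms containing $\theta_\varepsilon'$ cancel. Since $q^*$ is continuous in time, $\varepsilon\to0$ yields
\[
\iiint|q-q^*|\,\partial_t\phi+F(q,q^*)\,(\partial_x+\partial_y)\phi+R(t,x,q^*)\,\partial_x\phi\dd x\dd y\dd t\ge0,
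\]
where $q=q(t,x)$ and $q^*=q^*(t,y)$. By approximation we may insert $\phi=\chi_{(0,\tau)}(t)\,\Phi$, with
\[
\Phi\coloneqq\e^{-Lt}\rho(x)\,\omega(x-y),\qquad\omega(h)\coloneqq\tfrac1{2\delta}\e^{-|h|/\delta}.
\]
We have $\partial_t\Phi=-L\Phi$, $|(\partial_x+\partial_y)\Phi|=\Phi$ and $|\partial_x\Phi|\le\frac2\delta\Phi$. Hence $|q-q^*|\partial_t\Phi+F(q,q^*)(\partial_x+\partial_y)\Phi\le0$, and we are left with
\begin{multline*}
\e^{-L\tau}\iint|q(\tau,x)-q^*(\tau,y)|\,\rho(x)\,\omega(x-y)\dd x\dd y\\
\le\iint|q_0(x)-q_0(y)|\,\rho(x)\,\omega(x-y)\dd x\dd y+\tfrac2\delta\int_0^T\nr{r(t)}\dd t .
\end{multline*}
By \eqref{eq:shift} and $\int|h|\,\omega(h)\dd h=\delta$, replacing $q^*(\tau,y)$ by $q^*(\tau,x)$, or $q_0(y)$ by $q_0(x)$, changes the respective double integral by at most $\delta|q_0|_{\sTV}$. The claim follows.
\end{proof}

\section{Convergence for the exponential kernel}\label{sec:exponential}
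Comparing \eqref{eq:kruzkov} with \eqref{eq:F}, we see that only $\cW-V(q)$ remains to be estimated.

\subsection{A dissipation estimate for the nonlocal velocity}
The estimate is obtained by integrating \eqref{eq:truncation} in $k$. Let $B\coloneqq\max_{[m,M]}|V|$.

\begin{proposition}[Distance between local and nonlocal velocity]\label{prop:dissipation}
Every weak solution satisfies
\[
\iint_{\OT}\rho\,\big(\cW-V(q)\big)^2\dd x\dd t\le(4B+3B^2T)\,\eta .
\]
\end{proposition}

\begin{proof}
For $s\in[m,M]$ set
\[
\alpha(s)\coloneqq V(M)-\int_m^MV'(k)\,\frac{(k-s)^+}{k}\dd k .
\]
The fraction lies in $[0,1]$, even if $m=0$. Thus $\alpha$ is continuous and $V(M)\le\alpha\le V(m)$, so $|\alpha|\le B$. Multiply \eqref{eq:truncation}, with the lower sign, by $-V'(k)/k$ and integrate over $k\in(m,M)$. The right-hand side becomes $(V(q)-V(M))\partial_x\cW$, and so
\begin{equation}\label{eq:alpha}
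\partial_t\alpha(q)+\partial_x\big(\alpha(q)\cW\big)=V(q)\,\partial_x\cW .
\end{equation}
Subtracting $\cW\partial_x\cW$ and using \eqref{eq:Wx}, we find
\[
\partial_t\alpha(q)+\partial_x\big(\alpha(q)\cW-\tfrac12\cW^2\big)=-\tfrac1\eta\big(\cW-V(q)\big)^2 .
\]
The flux is bounded by $\frac32B^2$ and $\int_\R\rho=2$, so \eqref{eq:test} gives the assertion.
\end{proof}

\subsection{The singular limit}
We can now prove the main result.

\begin{theorem}[Convergence to the entropy solution]\label{theo:main}
Let Assumption~\ref{ass:data} hold and let $q_\eta$ be a weak solution of \eqref{eq:nonlocal}. There is a constant $C$, depending only on $T$, $M$, $|q_0|_{\sTV}$ and $V$, such that
\[
\nr{q_\eta(t)-q^*(t)}+\nr{\cW_\eta(t)-V(q^*(t))}\le C\eta^{1/4}\qquad\forall t\in[0,T].
\]
In particular, as $\eta\to0$, we have $q_\eta\to q^*$ and $\cW_\eta\to V(q^*)$ in $\sC([0,T];\sL^1_\loc(\R))$, and $q_\eta\overset{*}{\rightharpoonup}q^*$ in $\sL^\infty(\OT)$.
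\end{theorem}

\begin{proof}
Adding the two inequalities \eqref{eq:kruzkov} and using \eqref{eq:F}, we obtain \eqref{eq:approx} with
\[
R=|q_\eta-k|\big(\cW_\eta-V(q_\eta)\big)-k\big(|\cW_\eta-V(k)|-|V(q_\eta)-V(k)|\big).
\]
By Corollary~\ref{cor:max}, $|R|\le r\coloneqq2M|\cW_\eta-V(q_\eta)|$ for $k\in[m,M]$. Proposition~\ref{prop:dissipation} and the Cauchy--Schwarz inequality give $\int_0^T\nr{r}\dd t\le C\sqrt\eta$. Lemma~\ref{lem:comparison} with $\delta=\eta^{1/4}$ now yields the estimate for $q_\eta-q^*$.

With $\ell\coloneqq\max_{[m,M]}|V'|$, we get from \eqref{eq:A} and \eqref{eq:shift}, at every time,
\[
\nr{\cW_\eta-V(q^*)}\le\nr{\cA[V(q_\eta)-V(q^*)]}+\nr{\cA V(q^*)-V(q^*)}
\le2\ell\,\nr{q_\eta-q^*}+\ell\eta\,|q_0|_{\sTV}.
\]
Weak-star convergence follows from the strong convergence and the bound $m\le q_\eta\le M$.
\end{proof}

\begin{remark}[Relation to the original theorem]\label{rem:original}
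Theorem~4.7 of \cite{FGKP} assumes in addition that, for $s\in[m,M]$,
\[
-\infty<\tfrac{V'(s)}{s}<0,\qquad f\text{ is strictly convex or concave},\qquad sV'(s)+V(m)\le V(s).
\]
It concludes that $\cW_\eta\to V(q^*)$ in $\sC([0,T];\sL^1_\loc(\R))$ and $q_\eta\overset{*}{\rightharpoonup}q^*$, and that $q_\eta\to q^*$ in $\sC([0,T];\sL^1_\loc(\R))$ if $V'<0$ on $[m,M]$. Theorem~\ref{theo:main} gives all three conclusions without any of these conditions. The first two conditions serve the single-entropy criterion, and the third serves the total variation bound; neither tool is used here. For example, $V(s)=\e^{-s}$ with $m=0$ and $M>2$ violates all three and is covered by Theorem~\ref{theo:main}.
\end{remark}

\section{Convergence for more general kernels}\label{sec:general}
This section is not needed for Theorem~\ref{theo:main}. It shows that the argument depends little on the exponential weight.

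\begin{theorem}[Convergence for monotone kernels]\label{theo:general}
Let Assumption~\ref{ass:data} hold. Let $\gamma:\R_{>0}\to\R_{\ge0}$ be bounded and nonincreasing with $\int_0^\infty\gamma=1$, and suppose that $\gamma'<0$ on a set of positive Lebesgue measure. Let $q_\eta$ be weak solutions of \eqref{eq:nonlocal} with $\cA g(x)\coloneqq\int_0^\infty\gamma(z)g(x+\eta z)\dd z$. Then $q_\eta\to q^*$ and $\cW_\eta\to V(q^*)$ in $\sC([0,T];\sL^1_\loc(\R))$ as $\eta\to0$.
\end{theorem}

\begin{proof}
Let $\mu$ be the finite nonnegative measure on $\R_{>0}$ with $\gamma(z)=\mu((z,\infty))$ a.e. Write $\Delta_zg(x)\coloneqq g(x+\eta z)-g(x)$ and $u\coloneqq V(q)$. By Fubini's theorem $\eta\cA g(x)=\int\!\int_x^{x+\eta z}g(y)\dd y\dd\mu(z)$, so
\begin{equation}\label{eq:Ax}
\eta\,\partial_x\cA g=\int\Delta_zg\dd\mu(z).
\end{equation}
In particular, $\cW$ is again Lipschitz in $x$ and Lemma~\ref{lem:truncation} holds.

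\emph{Entropy inequalities.} We use a pointwise convexity inequality of the type in \cite{CC}. Let $k\ge0$, $h\coloneqq\pm(V(k)-u)$ and $\sigma\coloneqq\chi_{\{\pm(q-k)>0\}}$. Then $\sigma h=h^+$, and hence $\sigma\Delta_zh\le\Delta_z(h^+)$. By \eqref{eq:Ax}, the right-hand side of \eqref{eq:truncation} satisfies $k\sigma\,\partial_x\cA h\le k\,\partial_x\cA(h^+)$. Therefore
\[
\partial_t(q-k)^\pm+\partial_x\Big((q-k)^\pm\cW-k\,\cA\big[(V(k)-u)^\pm\big]\Big)\le0 .
\]
The bound $m\le q\le M$ follows as in Corollary~\ref{cor:max}, with $\nr{p}$ replaced by $\sup_{a\in\R}\nr{p(\cdot+a)}$, a norm which $\cA$ does not increase. Adding the two inequalities gives \eqref{eq:approx} with
\[
R=|q-k|(\cW-u)-k\big(\cA|u-V(k)|-|u-V(k)|\big),\qquad r=2M\int_0^\infty\gamma(z)\,|\Delta_zu|\dd z .
\]

\emph{Dissipation.} Identity \eqref{eq:alpha} remains valid. With $2u\Delta_zu=\Delta_z(u^2)-(\Delta_zu)^2$ and \eqref{eq:Ax}, it reads
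\[
\partial_t\alpha(q)+\partial_x\big(\alpha(q)\cW-\tfrac12\cA(u^2)\big)=-\tfrac1{2\eta}\int(\Delta_zu)^2\dd\mu(z).
\]
Set $d_\eta(z)\coloneqq\int_0^T\nr{\Delta_zu}\dd t$ for $z\in\R$. Then $d_\eta\le4BT$, and \eqref{eq:test} with the Cauchy--Schwarz inequality gives $\int d_\eta^2\dd\mu\le C\eta$.

\emph{The error vanishes.} Take a sequence with $\sum_n\eta_n<\infty$, and consider the Borel set $G\coloneqq\{z\in\R:d_{\eta_n}(z)\to0\}$. As $\sum_n\int d_{\eta_n}^2\dd\mu<\infty$, it has full $\mu$-measure. By assumption $\mu$ is not singular, so $G$ has positive Lebesgue measure. Moreover $G$ is a subgroup of $\R$, because
\[
d_\eta(z-z')\le\e^{\eta|z'|}\big(d_\eta(z)+d_\eta(z')\big).
\]
By Steinhaus' theorem \cite{Steinhaus}, the difference set of a set of positive measure contains a neighborhood of $0$. Hence $G=\R$, and dominated convergence gives $\int_0^T\nr{r}\dd t=2M\int_0^\infty\gamma\,d_{\eta_n}\dd z\to0$. Every null sequence has a summable subsequence, so $\int_0^T\nr{r}\dd t\to0$ as $\eta\to0$.

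Letting first $\eta\to0$ and then $\delta\to0$ in Lemma~\ref{lem:comparison}, we obtain $E_\eta\coloneqq\sup_t\nr{q_\eta-q^*}\to0$. Finally, by \eqref{eq:shift} and dominated convergence,
\[
\sup_t\nr{\cW_\eta-V(q^*)}\le\int_0^\infty\gamma(z)\min\big\{4B,\ \ell\e^{\eta z}E_\eta+\ell\eta z|q_0|_{\sTV}\big\}\dd z\to0 .\qedhere
\]
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusions}
The singular limit for nonlocal velocity follows from the single identity \eqref{eq:truncation} and doubling of variables. Theorem~\ref{theo:main} removes the restrictions on the velocity, and Theorem~\ref{theo:general} covers a large class of kernels. This addresses the first two questions raised in the conclusions of \cite{FGKP}. We leave two points open.
\textbf{1)} Piecewise constant kernels are not covered by Theorem~\ref{theo:general}. For $\gamma=\chi_{(0,1)}$ the entropy inequalities still hold, but the dissipation does not detect oscillations of period $\eta$.
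\textbf{2)} We do not claim that the rate $\eta^{1/4}$ is optimal. Whenever the total variation of $\cW_\eta$ is uniformly bounded, \eqref{eq:Wx} and Lemma~\ref{lem:comparison} improve it to $\eta^{1/2}$. It would be interesting to know whether this rate holds under Assumption~\ref{ass:data} alone.

\begin{thebibliography}{99}\small
\bibitem{ACCGK} D.~Amadori, F.~A. Chiarello, G.~Cipollone, X.~Gong, and A.~Keimer, \emph{Systems of nonlocal conservation laws: well-posedness and the singular limit for a nonlocal generalized Aw--Rascle--Zhang model}, arXiv:2607.15408, 2026.
\bibitem{BenPorat} I.~Ben-Porat, \emph{Singular limit for nonlocal conservation laws with nonlocality in density and velocity}, arXiv:2607.14002, 2026.
\bibitem{BBKT} F.~Betancourt, R.~B\"urger, K.~H. Karlsen, and E.~M. Tory, \emph{On nonlocal conservation laws modelling sedimentation}, Nonlinearity, 24 (2011), pp.~855--885.
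\bibitem{BG} S.~Blandin and P.~Goatin, \emph{Well-posedness of a conservation law with non-local flux arising in traffic flow modeling}, Numer. Math., 132 (2016), pp.~217--241.
\bibitem{BP} F.~Bouchut and B.~Perthame, \emph{Kru\v{z}kov's estimates for scalar conservation laws revisited}, Trans. Amer. Math. Soc., 350 (1998), pp.~2847--2870.
\bibitem{BS} A.~Bressan and W.~Shen, \emph{Entropy admissibility of the limit solution for a nonlocal model of traffic flow}, Commun. Math. Sci., 19 (2021), pp.~1447--1450.
\bibitem{CCDKP} G.~M. Coclite, J.-M. Coron, N.~De Nitti, A.~Keimer, and L.~Pflug, \emph{A general result on the approximation of local conservation laws by nonlocal conservation laws: The singular limit problem for exponential kernels}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, 40 (2023), pp.~1205--1223.
\bibitem{CDH} G.~M. Coclite, N.~De Nitti, and K.~Huang, \emph{Singular limit for a class of nonlocal conservation laws via compensated compactness}, arXiv:2511.15631, 2025.
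\bibitem{CKR} G.~M. Coclite, K.~H. Karlsen, and N.~H. Risebro, \emph{A nonlocal Lagrangian traffic flow model and the zero-filter limit}, arXiv:2302.03889, 2023.
\bibitem{CCMS} M.~Colombo, G.~Crippa, E.~Marconi, and L.~V. Spinolo, \emph{Nonlocal traffic models with general kernels: singular limit, entropy admissibility, and convergence rate}, Arch. Ration. Mech. Anal., 247 (2023); arXiv:2206.03949.
\bibitem{CC} A.~C\'ordoba and D.~C\'ordoba, \emph{A pointwise estimate for fractionary derivatives with applications to partial differential equations}, Proc. Natl. Acad. Sci. USA, 100 (2003), pp.~15316--15317.
\bibitem{Dafermos} C.~M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.
\bibitem{DOW} C.~De Lellis, F.~Otto, and M.~Westdickenberg, \emph{Minimal entropy conditions for Burgers equation}, Quart. Appl. Math., 62 (2004), pp.~687--700.
\bibitem{DL} R.~J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math., 98 (1989), pp.~511--547.
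\bibitem{FGKP} J.~Friedrich, S.~G\"ottlich, A.~Keimer, and L.~Pflug, \emph{Conservation laws with nonlocal velocity: the singular limit problem}, SIAM J. Appl. Math., 84 (2024). Statement numbers refer to arXiv:2210.12141.
\bibitem{FKG} J.~Friedrich, O.~Kolb, and S.~G\"ottlich, \emph{A Godunov type scheme for a class of LWR traffic flow models with non-local flux}, Netw. Heterog. Media, 13 (2018), pp.~531--547.
\bibitem{KP} A.~Keimer and L.~Pflug, \emph{Nonlocal approximation principle for entropy solutions of scalar conservation laws}, arXiv:2605.00635, 2026.
\bibitem{Kruzkov} S.~N. Kru\v{z}kov, \emph{First order quasilinear equations in several independent variables}, Math. USSR-Sb., 10 (1970), pp.~217--243.
\bibitem{Kuznetsov} N.~N. Kuznetsov, \emph{Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation}, USSR Comput. Math. Math. Phys., 16 (1976), pp.~105--119.
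\bibitem{Steinhaus} H.~Steinhaus, \emph{Sur les distances des points dans les ensembles de mesure positive}, Fund. Math., 1 (1920), pp.~93--104.
\end{thebibliography}
\end{document}
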